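\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\MMt}{\widetilde{\mathcal{M}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\T}{^{\mathrm T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\vt}{\vartheta}
\newcommand{\mmou}{\textup{\textsc{mmou}}}
\newcommand{\step}[1]{\medskip\noindent$\rhd$ \textit{Step} #1.}

\begin{document}
\title{Recovering a Markov-modulated diffusion\\ from its stationary distribution}
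\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $(M(t))_{t\geqslant0}$ be a diffusion on the line whose drift and volatility are selected by an unobserved finite-state Markov chain. We prove that the stationary distribution of $M(t)$, at one single time epoch, determines the law of the entire process, up to the unit of time. For nonlinear polynomial drifts this holds for all parameter values, provided that no regime is a mere speed-up of another; neither the drifts nor the number of states need be known. If the states carry different regimes, all transition rates of the hidden chain are recovered. The Markov-modulated Ornstein-Uhlenbeck (\mmou) process is the borderline case. For it we prove the same statement under an explicit rank condition and an explicit non-resonance condition. Both hold for almost all rates on any transition graph, and neither can be omitted. For $d$ states, the first $2d(2d-1)$ moments suffice. As a consequence, the Markov-modulated infinite-server queue, and with it the multistate promoter model of gene expression, is generically identifiable from its stationary count distribution.

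\medskip\noindent\textit{Keywords.} Markov modulation $\star$ Ornstein-Uhlenbeck processes $\star$ identifiability $\star$ linear differential equations $\star$ infinite-server queues
\end{abstract}

\section{Introduction}
A Markov-modulated (or regime-switching) diffusion takes its coefficients from an autonomous finite-state Markov chain, the background process. The best understood example is the Markov-modulated Ornstein-Uhlenbeck (\mmou) process. Huang, Jansen, Mandjes, Spreij and De Turck \cite{HJMST} showed how to pass from its parameters to its distribution, by means of differential equations for the transform, a recursion for the moments, and limit theorems under fast switching. They stress that the model has few parameters to calibrate, and they close by asking about more general diffusions. Tail behavior is analyzed in \cite{AB,BGM,SY}, and large deviations in \cite{HMS}.

Calibration raises the opposite question: \textit{what does the distribution say about the model?} We study this question for the smallest natural amount of information, namely the stationary distribution of the modulated process at a single epoch, with the background state hidden. This is what one observes when a large population is measured once. The standard example is single-cell biology, where the measurement destroys the cell, and where switching rates are routinely fitted to such snapshots.

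The theory of hidden Markov models gives little reason for optimism. There a single observation has a mixture distribution, which involves the chain only through its invariant law, and the identifiability theorems use several consecutive observations \cite{AMR,GCR}. In continuous time, the equivalence of aggregated chains is characterized in terms of the whole observed process \cite{RYD}. The snapshot results that we know of concern special models of gene expression. Peccoud and Ycart \cite{PY} recover the two-state on/off model from three moments, and Herbach \cite{HER} analyzes the explicit distribution for promoters with one active state. Lippitt, Sethuraman and Tang \cite{LST} raise the identifiability question for general multistate promoters, and settle it in examples such as a three-state refractory model. We are not aware of a result for general background processes, either for these models or for diffusions.

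\medskip
Our first contribution (Thm.~\ref{THP}) concerns polynomial drifts and regime-dependent constant volatilities. We exclude the degenerate situation in which one regime is a speed-up of another. If no drift is linear, then \textit{two models have the same stationary distribution if and only if they define the same process, up to the unit of time}. There is no exceptional set of parameters, and no bound on the number of states or on the degrees. If the states carry different regimes, one density thus determines the number of states, all drifts, all volatilities and the full generator. In particular it tells whether the background process is reversible. Linear drifts are allowed as long as the corresponding states are left slowly enough, and the threshold that we find is sharp.

The second contribution (Thm.~\ref{THO}) treats \mmou\ at arbitrary switching speeds. Here identifiability can fail, and we prove that it holds as soon as two explicit obstructions are absent.
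\begin{itemize}
\item[$\rhd$] The first is the failure of a rank condition of Kalman type. For every jump chain, this happens only for a null set of holding rates.
\item[$\rhd$] The second is a resonance between eigenvalues. If the background process is accelerated by a factor $N$, this happens only for $N$ in finitely many arithmetic progressions.
\end{itemize}
We give examples of different models with the same stationary distribution for each of the two.

The third contribution (Thm.~\ref{THM}) is that two \mmou\ models with $d$ states have the same stationary distribution as soon as their first $2d(2d-1)$ moments agree. The order $d^2$ is optimal, as there are $d^2+2d-1$ free parameters. This yields a consistent and asymptotically Normal estimator based on snapshots. The results on \mmou\ transfer to the Markov-modulated infinite-server queue, and answer the question of \cite{LST} for almost all rates, whatever the number of states.

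\medskip
The idea of the proofs is that equality of two stationary distributions is a linear relation between solutions of differential equations with rational coefficients. Differentiating it generates further relations, with polynomial coefficients. A degree count at infinity shows that these are generated by \textit{constant} relations, and constant relations are statements about the background processes. The tools are classical: exterior powers and a Fuchs-type relation between exponents, as in the factorization of differential operators \cite{PS}, the argument behind Shidlovskii's lemma \cite{SHI}, the Hautus test \cite{HAU}, and, in one example, a Schlesinger transformation \cite{JM}.

\medskip
Section~\ref{MOD} introduces the models and three lemmas. Polynomial drifts are treated in Section~\ref{POL}, and \mmou\ in Section~\ref{OU}. Section~\ref{SCA} describes the exceptional models. Section~\ref{MOM} deals with moments, estimation and queues, and Section~\ref{DIS} lists open problems.

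\section{Model and preliminaries}\label{MOD}
Let $(X(t))_{t\geqslant0}$ be a Markov chain on $\{1,\ldots,d\}$ with irreducible generator $Q=(q_{ij})$ and invariant distribution $\pi$, and put $q_i:=-q_{ii}$. With $B$ an independent standard Brownian motion, consider
\begin{equation}\label{SDE}
\dd M(t)=b_{X(t)}(M(t))\,\dd t+\sigma_{X(t)}\,\dd B(t).
\end{equation}
We study two overlapping classes of models $\MM=(Q,b,\sigma^2)$.
\begin{itemize}
\item[$\rhd$] In a \textit{polynomial model} each $b_i$ is a polynomial of odd degree with negative leading coefficient, and $\sigma_i>0$.
\item[$\rhd$] In an \mmou\ \textit{model} $b_i(x)=\alpha_i-\gamma_ix$ with $\gamma_i>0$, and $\sigma_i\geqslant0$.
\end{itemize}
In both classes $(M(t),X(t))$ converges in law to a unique stationary pair $(M,X)$, and $M$ has all moments. For polynomial models this follows from the Lyapunov functions $1+x^{2k}$, see \cite[Ch.~4]{YZ}; for \mmou\ it follows from the explicit solution in \cite[Section 2]{HJMST}. By the \textit{stationary distribution} of $\MM$ we always mean the law of $M$ alone. It is not affected by a change of the time unit, which replaces $(Q,b,\sigma^2)$ by $(sQ,sb,s\sigma^2)$ for some $s>0$.

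The pair $(b_i,\sigma_i^2)$ is the \textit{regime} of state $i$. The \textit{label} $\varphi_i$ of state $i$ is the stationary law of the diffusion that stays in this regime forever. In a polynomial model its density is proportional to $\exp\int\beta_i$, where $\beta_i:=2b_i/\sigma_i^2$. In an \mmou\ model it is Normal, with mean $m_i:=\alpha_i/\gamma_i$ and variance $v_i:=\sigma_i^2/(2\gamma_i)$. Two states have the same label precisely when their regimes are proportional.

\begin{definition}
A model is \textit{separated} if states with the same label have the same regime, and \textit{simple} if all its labels are different. Two models are \textit{equivalent} if, after a change of the time unit in one of them, their stationary regime processes $(b_{X(t)},\sigma^2_{X(t)})_{t\geqslant0}$ have the same law.
\end{definition}

The solution of \eqref{SDE} with $M(0)=0$ is a function of the regime process and $B$. Equivalent models therefore give it the same law, up to the time unit, and the same then holds for its stationary version. Simple models are equivalent precisely when they coincide up to the time unit and the numbering of the states. Separated models allow many states per regime, and hence phase-type sojourn times. Some such assumption is unavoidable: if all regimes are proportional, the stationary distribution does not depend on $Q$.

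\medskip
We attach a \textit{clock rate} $c_i$ to each state: $c_i:=\sigma_i^2/2$ in Section~\ref{POL}, and $c_i:=\gamma_i$ from Section~\ref{OU} on. In proofs the time unit is chosen such that $\pi\T c=1$. Put
\[
K:=\diag\{c\}^{-1}Q,\qquad w_i:=1/c_i,\qquad \nu_i:=c_i\pi_i .
\]
Then $K$ is a generator that does not depend on the time unit, $\nu$ is its invariant distribution, and $\nu\T w=1$. Let $P_\varphi$ be the coordinate projection onto the states with label $\varphi$ (zero if there are none). Objects of a second model $\MMt$ carry a tilde.

\begin{lemma}\label{WORD}
Let $\MM$ and $\MMt$ be separated. Suppose that
\begin{equation}\label{W}
\nu\T Ww=\tilde\nu\T\tilde W\tilde w
\end{equation}
for every finite product $W$ of the matrices $K$ and $P_\varphi$, with $\tilde W$ the corresponding product of $\tilde K$ and $\tilde P_\varphi$. Then the models are equivalent.
\end{lemma}

\begin{proof}
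By summing power series we may also allow factors $e^{tK}$. As $e^{tK}w\to\one$ for $t\to\infty$, we obtain $\nu\T W\one=\tilde\nu\T\tilde W\one$ for all $W$. Taking $W=P_\varphi$ shows that the same labels occur in both models. The clock rate $c_\varphi=\nu\T P_\varphi\one/\nu\T P_\varphi w$ of each label agrees as well, and hence so does its regime. Since $Q=\sum_\varphi c_\varphi P_\varphi K$ and $\pi\T=\nu\T\sum_\varphi c_\varphi^{-1}P_\varphi$, the probabilities
\[
\pi\T P_{\psi_0}e^{t_1Q}P_{\psi_1}\cdots e^{t_kQ}P_{\psi_k}\one
\]
are the same in both models, for all labels $\psi_0,\ldots,\psi_k$. These are the finite-dimensional distributions of the regime process.
\end{proof}

The other two lemmas concern vectors over the field $\CC(z)$ of rational functions. In them, order symbols refer to $z\to\infty$.

\begin{lemma}\label{LEAD}
Let $\Delta(z)$ be a diagonal matrix of polynomials and $E$ a constant matrix. Suppose that a rational vector $y=z^n(y_0+O(1/z))$ satisfies
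$y'=(\Delta+E/z+O(z^{-2}))\,y$. Let $\Pi$ be the projection onto the coordinates $i$ with $\Delta_{ii}\equiv0$. Then $\Pi y_0=y_0$ and $\Pi Ey_0=ny_0$.
\end{lemma}

\begin{proof}
The equation gives $\Delta y=O(z^{n-1})$, which proves the first claim. For the second, apply $\Pi$ to the equation and compare the coefficients of $z^{n-1}$.
\end{proof}

Given a square rational matrix $A$, put $\nabla\xi:=\xi'+A\xi$. If $y'=A\T y$, then $(\xi\T y)'=(\nabla\xi)\T y$. A $\CC(z)$-linear space $S$ of rational vectors is \textit{stable} if $\nabla S\subseteq S$. For instance, the space $\{\xi:\xi\T y\equiv0\}$ of \textit{relations} of a solution $y$ is stable. We call $S$ \textit{constant} if it has a basis of constant vectors. If $S$ is stable and constant, its constant vectors form a complex vector space that is invariant under every $A(z)$.

Let $S$ be stable, of dimension $k\geqslant1$. Let $\Omega$ be the exterior product of a basis, scaled so that its entries are polynomials without a common zero. Write $A^{[k]}$ for the map $\xi_1\wedge\cdots\wedge\xi_k\mapsto\sum_l\xi_1\wedge\cdots\wedge A\xi_l\wedge\cdots\wedge\xi_k$. Its eigenvalues are the sums of $k$ eigenvalues of $A$; in such sums no eigenvalue is used more often than its multiplicity. Stability and the product rule give
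\begin{equation}\label{PLU}
\Omega'+A^{[k]}\Omega=r\,\Omega
\end{equation}
for a rational function $r$. As $\Omega$ vanishes nowhere, every finite pole of $r$ is a pole of $A$, of at least the same order. Let $\varrho$ be the coefficient of $1/z$ in the expansion of $r$ at infinity.

\begin{lemma}\label{DEG}
Suppose that $(GA-G')G^{-1}=\Delta+E/z+O(z^{-2})$ for some rational $G=I+O(1/z)$, with $\Delta$ diagonal and polynomial. Let $E^\circ$ be obtained from $E$ by deleting the entries $(i,j)$ with $\Delta_{ii}\not\equiv\Delta_{jj}$. Then $\varrho-\deg\Omega$ is a sum of $k$ eigenvalues of $E^\circ$. If $\deg\Omega=0$, then $S$ is constant.
\end{lemma}

\begin{proof}
The vector $y:=(\Lambda^kG)\Omega$ has the same leading term $z^n\Omega_0$ as $\Omega$, and
\[
y'=\bigl(r-\Delta^{[k]}-E^{[k]}/z+O(z^{-2})\bigr)\,y .
\]
Let $\Pi$ project onto the coordinates on which the diagonal matrix $\Delta^{[k]}$ equals the polynomial part of $r$. Lemma~\ref{LEAD} gives $\Pi\Omega_0=\Omega_0$ and $\Pi E^{[k]}\Omega_0=(\varrho-n)\Omega_0$. The entry $E_{ij}$ connects coordinates on which $\Delta^{[k]}$ differs by $\Delta_{ii}-\Delta_{jj}$, so $\Pi E^{[k]}\Pi=(E^\circ)^{[k]}\Pi$. This proves the first claim. The second follows from $S=\{\xi:\xi\wedge\Omega=0\}$.
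\end{proof}

\section{Identification: polynomial drifts}\label{POL}
For a polynomial model, write $b_i(x)=\alpha_i-\gamma_ix$ whenever $b_i$ is linear, and define
\[
\kappa(\MM):=\sum_{i:\ \deg b_i=1}\frac{q_i}{\gamma_i}.
\]
Thus $\kappa(\MM)=0$ if no drift is linear, whatever the switching rates.

\begin{theorem}\label{THP}
Let $\MM$ and $\MMt$ be separated polynomial models, with any numbers of states. Suppose that none of their drifts is linear or, more generally, that $\kappa(\MM)+\kappa(\MMt)<1$. Then they have the same stationary distribution if and only if they are equivalent.
\end{theorem}

Example~\ref{MORAN} shows that $1$ cannot be replaced by a larger constant. The proof also tells how to read off the number of states, and rules out an elementary formula for the density. Recall that a function is \textit{Liouvillian} if it is built from rational functions by algebraic operations, exponentials and indefinite integrals.

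\begin{corollary}\label{LIOU}
Let $\MM$ be a simple polynomial model with $\kappa(\MM)<1$, and let $f$ be its stationary density. The lowest order of a homogeneous linear differential equation with rational coefficients satisfied by $f$ is $2d-1$. If $d\geqslant2$, then $f$ is not Liouvillian.
\end{corollary}

\begin{proof}[Proof of Thm.~\ref{THP}]
We have seen that equivalent models have the same stationary distribution. The converse takes four steps. In the first three we place the two models side by side: $i$ runs through all $d+\tilde d$ states, and $Q$, $K$, $P_\varphi$ denote the corresponding block-diagonal matrices.

\step{1} Let $\rho_i$ be the stationary law of $M$ jointly with state $i$, in the model to which $i$ belongs. In the sense of distributions,
\[
c_i\rho_i''-(b_i\rho_i)'+(Q\T\rho)_i=0 .
\]
Introduce $p_i:=c_i\rho_i$, the fluxes $j_i:=b_i\rho_i-c_i\rho_i'$, and $\beta:=\diag\{\beta_i\}$. Then
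\begin{equation}\label{FP}
\begin{pmatrix}p\\ j\end{pmatrix}'=A\T\begin{pmatrix}p\\ j\end{pmatrix},\qquad
A(x):=\begin{pmatrix}\beta(x)&K\\-I&0\end{pmatrix}.
\end{equation}
The coefficients are polynomial, so all solutions are entire functions.

\step{2} We show that \textit{every stable subspace is constant}. No $\beta_i$ is constant, and therefore
\[
G:=\begin{pmatrix}I&\beta^{-1}K\\ \beta^{-1}&I\end{pmatrix}=I+O(1/x),\qquad G'=O(x^{-2}).
\]
With $\Delta:=\diag\{\beta,0\}$, multiplication gives
\[
GA=\Delta G+\diag\{-\beta^{-1}K,\ \beta^{-1}K\}.
\]
Let $L$ have entries $q_{ik}/\gamma_i$ in the rows $i$ for which $b_i$ is linear, and zeros in the other rows. Then $\beta^{-1}K=\diag\{b\}^{-1}Q=-L/x+O(x^{-2})$. Lemma~\ref{DEG} thus applies with $E=\diag\{L,-L\}$ and $E^\circ=\diag\{L^\circ,-L\}$, where $L^\circ:=\sum_\varphi P_\varphi LP_\varphi$. As $A$ is polynomial, so is $r$, and $\varrho=0$. For any nonzero stable subspace we conclude that
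\begin{equation}\label{COUNT}
\deg\Omega=(\text{a sum of eigenvalues of }L)-(\text{a sum of eigenvalues of }L^\circ),
\end{equation}
where either sum may be empty. By Gershgorin's theorem, all eigenvalues of $L$ and $L^\circ$ have nonpositive real part. Taking real parts,
\[
\deg\Omega\leqslant-\mathrm{tr}\,L^\circ=\kappa(\MM)+\kappa(\MMt)<1 .
\]
Hence $\deg\Omega=0$, and the subspace is constant.

\step{3} Let $V$ be the space of constant vectors $(\xi,\eta)$ in a stable subspace. It is invariant under
\[
A(x):(\xi,\eta)\mapsto(\beta(x)\xi+K\eta,\ -\xi)
\]
for every $x$. Choose $x$ such that $\beta_i(x)\neq\beta_i(0)$ for all $i$. The projection $(\xi,\eta)\mapsto(\xi,0)$ is then a polynomial in the diagonal matrix $A(x)-A(0)$. It follows that $V=V_1\oplus V_2$, where
\begin{equation}\label{VV}
\beta(x)V_1\subseteq V_1\ \text{ for all }x,\qquad V_1\subseteq V_2,\qquad KV_2\subseteq V_1 .
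\end{equation}
In particular $KV_1\subseteq V_1$. Choosing $x$ such that different polynomials $\beta_i$ take different values at $x$, we see that $V_1$ is invariant under every $P_\varphi$ as well.

\step{4} We return to separate notation for the two models. Their stationary densities are $w\T p$ and $\tilde w\T\tilde p$. Suppose these are equal, and apply Steps 2 and 3 to the space of relations of the solution in \eqref{FP}. Then $(w,-\tilde w)\in V_1$, and hence $(Ww,-\tilde W\tilde w)\in V_1$ for every product $W$ as in Lemma~\ref{WORD}. This means that
\[
p(x)\T Ww=\tilde p(x)\T\tilde W\tilde w\qquad\text{for all }x .
\]
Integration over $\RR$ gives \eqref{W}, so the models are equivalent.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{LIOU}]
Apply Steps 1--3 to $\MM$ alone. Now $V_1$ is a coordinate subspace that is invariant under the irreducible matrix $K$, so it is $0$ or $\CC^d$. By \eqref{VV}, the only proper nonzero stable subspace is the one spanned by $(0,\one)$. This vector is a relation: the total flux $\sum_ib_i\rho_i-\sum_ip_i'$ is constant, and it vanishes because all $b_i\rho_i$ and $p_i$ are integrable. Hence the $\CC(x)$-span $\mathcal F$ of the $p_i$ and $j_i$ has dimension $2d-1$, and it has no proper nonzero subspace that is closed under differentiation. So $f$ and its derivatives span $\mathcal F$, which is the first claim.

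A linear equation over $\CC(x)$ with a nonzero Liouvillian solution has a nonzero solution $y$ for which $y'/y$ is algebraic \cite[Section 1.5]{PS}. Suppose that the minimal equation of $f$ has such a solution. The assignment $f\mapsto y$ extends to a $\CC(x)$-linear map on $\mathcal F$ that commutes with differentiation, and that is therefore injective. It sends $(p,j)$ to a solution of \eqref{FP}, so $y$ is entire. Being both meromorphic and algebraic, $y'/y$ is rational. The image of the map then has dimension one, which forces $d=1$.
\end{proof}

\section{Identification: MMOU processes}\label{OU}
For \mmou, the right-hand side of \eqref{COUNT} grows with the switching rates. In this section we remove the restriction on these rates, working with transforms rather than densities. From now on $c_i=\gamma_i$. Put
\[
D_m:=\diag\{m\},\qquad D_v:=\diag\{v\},\qquad K^\circ:=\sum_\varphi P_\varphi KP_\varphi .
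\]
For a simple model, $K^\circ=-\diag\{q_i/\gamma_i\}$.

Given the past of the background process, $M$ is Normal with bounded mean and variance. Hence $u_i(\vt):=\gamma_i\,\EE[e^{\vt M}1\{X=i\}]$ is entire. The stationary version of the transform equation of \cite[Section 4]{HJMST} reads
\begin{equation}\label{U}
u'=A\T u,\qquad A(\vt):=\vt D_v+D_m+K/\vt,\qquad u(0)=\nu,
\end{equation}
and $f(\vt):=\EE e^{\vt M}=w\T u(\vt)$. The Taylor coefficients $u_{(k)}$ of $u$ obey
\begin{equation}\label{REC}
(kI-K\T)\,u_{(k)}=D_mu_{(k-1)}+D_vu_{(k-2)} .
\end{equation}
In particular $u$ is the only entire solution of $u'=A\T u$ with $w\T u(0)=1$.

\begin{definition}\label{DEF}
An \mmou\ model is \textit{resonant} if, for some $k\geqslant1$, a number of the form
\begin{equation}\label{RES}
(\text{a sum of $k$ nonzero eigenvalues of }K)-(\text{a sum of $k$ eigenvalues of }K^\circ)
\end{equation}
is a positive integer. If the regimes are not all equal, let $h$ be the first of the vectors $w$, $\alpha$, $\sigma^2$ that is not constant. The model is then \textit{observable} if
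\begin{itemize}
\item[(O1)] the vectors $(K^\circ)^kP_\varphi w$, with $k\geqslant0$ and $\varphi$ a label, span $\CC^d$;
\item[(O2)] the vectors $\one,h,Kh,K^2h,\ldots$ span $\CC^d$.
\end{itemize}
A second model is \textit{admissible} if the vectors that precede $h$ in the list are constant in that model too.
\end{definition}

Condition (O1) is automatic for simple models. Admissibility is no restriction if the $\gamma_i$ are not all equal. Otherwise it says that we know beforehand that $\gamma$ does not switch (and, if $\alpha$ is constant too, that only the volatility does).

\begin{theorem}\label{THO}
Let $\MM$ be an observable \mmou\ model, and let $\MMt$ be an admissible \mmou\ model with the same stationary distribution.
\begin{itemize}
\item[\textup{(a)}] If both models are separated and $\MMt$ is not resonant, then they are equivalent, whatever their numbers of states.
\item[\textup{(b)}] If $\MM$ is simple and not resonant, and $\tilde d\leqslant d$, then $\MMt$ coincides with $\MM$ up to the time unit and the numbering of the states.
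\end{itemize}
\end{theorem}

\begin{proof}
Steps 1--4 prove (a), and Step 5 proves (b).

\step{1} We show that \textit{in a non-resonant model the space of relations of $u$ is constant}. Let its dimension be $k\geqslant1$. In \eqref{PLU}, $r$ is now $\varrho/\vt$ plus a polynomial, and the residues at $0$ give $K^{[k]}\Omega(0)=\varrho\,\Omega(0)$. The contraction of $\Omega(\vt)$ with $u(\vt)$ vanishes identically, so the nonzero vector $\Omega(0)$ lies in the $k$-th exterior power of $\{\xi:\xi\T\nu=0\}$. This hyperplane is invariant under $K$ and carries its nonzero eigenvalues. Hence $\varrho$ is a sum of $k$ of these. By Lemma~\ref{DEG}, with $G=I$, the degree of $\Omega$ is of the form \eqref{RES}. It is therefore zero.

\step{2} We show that \textit{under \textup{(O1)} the span $S$ of $w,\nabla w,\nabla^2w,\ldots$ is all of $\CC(\vt)^d$}. Consider the elements of $S$ that are bounded at infinity,
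\[
\xi=\xi_0+\xi_1/\vt+\xi_2/\vt^2+\cdots,\qquad \xi'=O(\vt^{-2}),
\]
and let $\LL$ be the complex vector space of their limits $\xi_0$. Clearly $w\in\LL$ and $\dim\LL\leqslant\dim S$. By (O1) it suffices to prove that $\LL$ is invariant under the $P_\varphi$ and $K^\circ$.

First, $\vt^{-1}\nabla\xi\to D_v\xi_0$. So $\LL$ is invariant under $D_v$, and under the projections onto its eigenspaces. Next, if $D_v\xi_0=v_i\xi_0$, then
\[
(\nabla-\vt v_i)\,\xi\to D_m\xi_0+(D_v-v_i)\xi_1 .
\]
The first term lies in the eigenspace of $v_i$ and the second in the sum of the other eigenspaces, so both belong to $\LL$. Thus $\LL$ is invariant under $D_m$, and hence under every $P_\varphi$.

Finally let $\xi_0=P_\varphi\xi_0$, with $\varphi=\varphi_i$. By what we just proved, the part $\zeta$ of $\xi_1$ outside the eigenspace of $v_i$ belongs to $\LL$. Subtracting from $\xi$ the product of $1/\vt$ and an element of $S$ with limit $\zeta$, we may assume that $(D_v-v_i)\xi_1=0$. Then
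\[
\vt\,(\nabla-m_i-\vt v_i)\,\xi\to K\xi_0+(D_m-m_i)\xi_1+(D_v-v_i)\xi_2 .
\]
Applying $P_\varphi$ gives $K^\circ\xi_0\in\LL$, as required.

\step{3} As $f^{(k)}=(\nabla^kw)\T u$, Step 2 shows that each $u_i$ is a $\CC(\vt)$-linear combination of $f$ and its derivatives. Because also $f=\tilde w\T\tilde u$, we obtain
\begin{equation}\label{TU}
u=T\tilde u
\end{equation}
for a rational matrix $T$. Let $Y\subseteq\CC^{\tilde d}$ be the annihilator of the constant relations of $\tilde u$; it contains every $\tilde u(\vt)$. By Step 1, applied to $\MMt$, the space $Y$ is invariant under $\tilde K\T$, $\tilde D_m$ and $\tilde D_v$, and every rational relation of $\tilde u$ vanishes on $Y$. From now on we restrict $T$ and these three matrices to $Y$, in a basis of joint eigenvectors of $\tilde D_m$ and $\tilde D_v$. Differentiating \eqref{TU}, and using $w\T u=\tilde w\T\tilde u$, we find that on $Y$
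\begin{equation}\label{TT}
T'=(\vt D_v+D_m)T-T(\vt\tilde D_v+\tilde D_m)+\frac{K\T T-T\tilde K\T}{\vt},\qquad w\T T=\tilde w\T .
\end{equation}

\step{4} We show that \textit{$T$ is constant}. It has no pole in $\CC\setminus\{0\}$, since there $T'$ would have a pole of higher order than the right-hand side of \eqref{TT}.

Suppose that $T$ has a pole of order $n\geqslant1$ at infinity, with leading coefficient $T_+$. Lemma~\ref{LEAD}, applied to the entries of $T$, gives $P_\varphi T_+=T_+\tilde P_\varphi$ for all $\varphi$, and
\[
nT_+=(K^\circ)\T T_+-T_+(\tilde K^\circ)\T .
\]
So the range of $T_+$ is invariant under the $P_\varphi$ and $(K^\circ)\T$. It is annihilated by $w\T$, because $w\T T$ is constant. By (O1) we get $T_+=0$, a contradiction.

Suppose next that $T$ has a pole of order $n\geqslant1$ at $0$, with leading coefficient $T_-$. Then $-nT_-=K\T T_--T_-\tilde K\T$, so the range of $T_-$ is invariant under $K\T$. By (O2), we reach a contradiction once we know that $\one\T T_-=h\T T_-=0$. In all cases $w\T T_-=0$.
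\begin{itemize}
\item[$\circ$] If $h=w$, then $(e^{tK}w)\T T_-=0$ for all $t$, and $t\to\infty$ gives $\one\T T_-=0$.
\item[$\circ$] If $h=\alpha$, then $w=\one$ and, by admissibility, $\tilde w=\one$. Multiplying the first equation of \eqref{TT} by $\one\T$ gives $(\vt v+m)\T T=(\vt\tilde v+\tilde m)\T$. Hence $m\T T_-=0$, and here $m=\alpha$.
\item[$\circ$] If $h=\sigma^2$, then in addition all entries of $m$ and $\tilde m$ equal $\EE M$. The same identity now gives $v\T T=\tilde v\T$. Hence $v\T T_-=0$, and here $v=\sigma^2/2$.
\end{itemize}
So $T$ is constant. By \eqref{TT}, $K\T T=T\tilde K\T$ and $P_\varphi T=T\tilde P_\varphi$, while $T\tilde\nu=\nu$ by \eqref{TU}. For every product $W$ this yields
\[
w\T W\T\nu=w\T T\tilde W\T\tilde\nu=\tilde w\T\tilde W\T\tilde\nu ,
\]
and (a) follows from Lemma~\ref{WORD}.

\step{5} Under the assumptions of (b), Step 1 applies to $\MM$. The constant relations of $u$ form a coordinate subspace, as $\MM$ is simple. No $u_i$ vanishes identically, so $u_1,\ldots,u_d$ are linearly independent over $\CC(\vt)$. The derivation of \eqref{TU} used only (O1). It now forces $\tilde d=d$, and shows that $\tilde u$ has no nonzero relations. Steps 3 and 4 thus apply with $Y=\CC^d$, and the constant matrix $T$ is invertible. From $P_\varphi T=T\tilde P_\varphi$ we see that $\MMt$ is simple, and Lemma~\ref{WORD} completes the proof.
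\end{proof}

\section{Parameter scaling and exceptional models}\label{SCA}
We now show that the conditions of Definition~\ref{DEF} rarely fail, and that they cannot be omitted. Resonance is best described through the scaling $Q\mapsto NQ$ of \cite{HJMST}, with $N>0$ real.

\begin{proposition}\label{GEN}
Consider a separated \mmou\ model whose regimes are not all equal.
\begin{itemize}
\item[\textup{(a)}] The values of $N$ for which the model with generator $NQ$ is resonant form a finite (possibly empty) union of progressions $\{\tau,2\tau,3\tau,\ldots\}$.
\item[\textup{(b)}] For all $s\in(0,\infty)^d$ outside a closed null set, the model with generator $\diag\{s\}Q$ is observable and not resonant.
\end{itemize}
\end{proposition}

\begin{proof}
The finitely many numbers \eqref{RES} are proportional to $N$, which proves (a). The resonant $s$ form a closed set, by the continuity of eigenvalues. By (a) it meets every ray in a countable set, so it is null. Observability is established in Appendix~\ref{APP}.
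\end{proof}

By Fubini's theorem, both conditions hold for almost all rates on any strongly connected transition graph, for any such assignment of regimes to the states.

\begin{example}[Resonance]\label{MORAN}
Fix $a,b>0$ and $n\geqslant1$. On the states $k=0,\ldots,n$ take $\alpha_k=k/n$, $\gamma_k=1$, $\sigma_k=0$, and let the background process be the Moran chain
\[
q_{k,k+1}=(n-k)(a+k)/n,\qquad q_{k,k-1}=k(b+n-k)/n .
\]
For $0<x<1$ put
\[
\rho_k(x):=\binom nk x^{a+k-1}(1-x)^{b+n-k-1},\qquad J_k(x):=\binom{n-1}{k}x^{a+k}(1-x)^{b+n-k-1},
\]
with $J_{-1}=J_n=0$. Then
\[
(k/n-x)\rho_k=J_{k-1}-J_k,\qquad J_k'=q_{k,k+1}\rho_k-q_{k+1,k}\rho_{k+1}.
\]
Hence $((k/n-x)\rho_k)'=(Q\T\rho)_k$, and the fluxes vanish at $0$ and $1$. So $\rho$ is stationary, up to normalization. Since $\sum_k\rho_k=x^{a-1}(1-x)^{b-1}$, the stationary distribution is Beta$(a,b)$ \textit{for every $n$}. A common volatility $\sigma>0$ just adds an independent Normal variable with variance $\sigma^2/2$.

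The model with $n=1$ is observable, so non-resonance cannot be dropped from Thm.~\ref{THO}(a). For $n=1$ and $n=2$ the values of $\kappa$ add up to $1+\frac52(a+b)$. Letting $a,b\downarrow0$ shows that the threshold in Thm.~\ref{THP} is sharp.
\end{example}

\begin{example}[Lack of observability]
Take $\alpha=(-1,0,1)\T$, $\gamma=\one$, a common volatility, and, for $a\geqslant1$,
\[
Q=\begin{pmatrix}-2a&a&a\\a&-2a&a\\a&a&-2a\end{pmatrix},\qquad
\tilde Q=\begin{pmatrix}-2a&a+1&a-1\\a&-2a&a\\a-1&a+1&-2a\end{pmatrix}.
\]
The nonzero eigenvalues are $-3a$ (twice) and $-3a\pm1$, respectively, so neither model is resonant. Condition (O2) fails, as $Q\alpha=-3a\alpha$. The matrix $R:=-\frac12(1,-2,1)\T\alpha\T$ satisfies
\[
\tilde Q\T=Q\T+RD_m-D_mR,\qquad \tilde Q\T R=RQ\T-R,\qquad R\pi=0,\qquad\one\T R=0 .
\]
By the first two identities, the Schlesinger transform $(I+R/\vt)u$ solves the differential equation \eqref{U} of the second model. By the third it is entire, and by the fourth its entries sum to $f$. It therefore equals $\tilde u$, and the two models have the same stationary distribution.
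\end{example}

\section{Identification: moments}\label{MOM}
In this section we show that a finite part of the recursion \eqref{REC} already carries all the information. The result requires none of the earlier conditions.

\begin{theorem}\label{THM}
Consider two \mmou\ models, and let $n:=d+\tilde d$. If their stationary moments of orders $1,\ldots,n(n-1)$ agree, then their stationary distributions agree. If all volatilities are zero, the first $n(n-1)/2$ moments suffice.
\end{theorem}

\begin{proof}
Place the models side by side, so that \eqref{U} becomes an $n$-dimensional system for $y:=(u,\tilde u)$. Put $\xi:=(w,-\tilde w)$, and suppose that $F:=\xi\T y=f-\tilde f$ is not identically zero. We bound the order $\omega$ of its zero at $0$.

Let $\xi_l:=(\vt\nabla)^l\xi$. This vector is polynomial, of degree at most $2l$, and $\xi_l\T y=(\vt\,\dd/\dd\vt)^lF=O(\vt^\omega)$ as $\vt\to0$. The $\xi_l$ span a stable space $S$, with basis $\xi_0,\ldots,\xi_{k-1}$ for some $k\leqslant n$. Choose a second basis $\eta_1,\ldots,\eta_k$ of $S$ that is regular and linearly independent at $0$. Any element of $S$ that is regular at $0$ has coordinates in this basis that are regular at $0$.

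The vector $\psi:=(\eta_l\T y)_{l\leqslant k}$ is not identically zero, and $\vt\psi'=C\psi$ for a matrix $C$ that is regular at $0$. The order of vanishing of $\psi$ at $0$ is therefore an eigenvalue of $C(0)$. But $C(0)\T$ represents the generator $\diag\{K,\tilde K\}$ on the span of the $\eta_l(0)$, so its eigenvalues have nonpositive real part. Hence $\psi(0)\neq0$.

Write $\xi_l=\sum_iH_{li}\eta_i$ for $l<k$. Then $H\psi=O(\vt^\omega)$, and multiplying by the adjugate of $H$ gives $\det H=O(\vt^\omega)$. Consequently all $k\times k$ minors of $(\xi_0,\ldots,\xi_{k-1})$ are $O(\vt^\omega)$. One of them is a nonzero polynomial of degree at most $\sum_{l<k}2l$, so $\omega\leqslant n(n-1)$. If $D_v$ and $\tilde D_v$ vanish, then $\deg\xi_l\leqslant l$, and the bound is halved. In either case the moments of order $\omega$ differ.
\end{proof}

\subsection{Estimation from snapshots}
Fix $d\geqslant2$. Let $\Theta$ be the set of \mmou\ models, modulo the time unit, with positive rates, positive volatilities and $m_1<\cdots<m_d$. With the off-diagonal entries of $K$, the $m_i$, the $v_i$ and the ratios $\gamma_i/\gamma_1$ as coordinates, it is an open subset of $\RR^{d^2+2d-1}$. Let $\mu$ map a model to its first $2d(2d-1)$ stationary moments. Given $n$ independent copies of $M$, estimate the model by minimizing, over a compact set $\Theta_0\subset\Theta$, the Euclidean distance between $\mu$ and the empirical moments.

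\begin{corollary}
For almost every model in the interior of $\Theta_0$, this estimator is strongly consistent and asymptotically Normal at rate $\sqrt n$.
\end{corollary}

\begin{proof}
By Thms.~\ref{THO}(b) and \ref{THM} and Prop.~\ref{GEN}, $\mu^{-1}(\mu(\MM))=\{\MM\}$ for all $\MM$ in an open set of full measure. There, consistency follows from the law of large numbers and compactness. By the rank theorem, the derivative of $\mu$ is injective somewhere. As $\mu$ is rational by \eqref{REC}, the derivative is injective almost everywhere. At such a point the estimator is eventually a smooth function of the empirical moments, and the delta method applies.
\end{proof}

\begin{remark}
In \cite[Section 6]{HJMST} one background process modulates $J$ Ornstein-Uhlenbeck processes. Suppose that each component is simple, observable and non-resonant, with nonconstant $\gamma$, and that the $q_i$ are distinct. Then the $J$ one-dimensional stationary distributions determine the joint model, and hence the dependence between the components, among all models with at most $d$ states. Indeed, Thm.~\ref{THO}(b) gives a time unit and a numbering for each component. The trace of $Q$ shows that the time units agree, and its diagonal shows that the numberings do.
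\end{remark}

\subsection{Infinite-server queues and gene expression}
Consider the infinite-server queue in which, while $X(t)=i$, jobs arrive at rate $\alpha_i\geqslant0$ and each job present leaves at rate $\gamma_i>0$. For constant $\gamma$ this is the multistate promoter model of \cite{HER,LST}, the jobs being mRNA molecules. We apply our terminology to the queue through the \mmou\ model with the same $Q,\alpha,\gamma$ and with $\sigma=0$.

\begin{corollary}
Thm.~\ref{THO} and Prop.~\ref{GEN} hold for Markov-modulated infinite-server queues, with the stationary number of jobs in the role of $M$. A simple, observable, non-resonant queue is determined, among the admissible queues with at most $d$ states and up to time unit and numbering, by the first $d(2d-1)$ moments of this number.
\end{corollary}

\begin{proof}
The stationary number of jobs has a Poisson distribution with random parameter $M$, see \cite{DAU}. Its factorial moments are therefore the moments of the bounded random variable $M$. Now apply Thms.~\ref{THO} and \ref{THM}.
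\end{proof}

\section{Discussion and concluding remarks}\label{DIS}
A modulated diffusion remembers the order in which it has visited its regimes, and we have shown that its stationary distribution retains enough of this memory to reconstruct the dynamics. Some rigidity of the drifts is essential, since every smooth positive density is the stationary density of a single unmodulated diffusion. The reconstruction is also not uniformly stable: under $Q\mapsto NQ$ an \mmou\ process approaches an ordinary Ornstein-Uhlenbeck process \cite[Section 5]{HJMST}. It would be useful to know how fast the required sample size grows with $N$ and $d$.

Several classes of models are not covered. One consists of models that combine nonlinear regimes with rapidly switching linear ones. Another is that of state-dependent volatilities, including the modulated Cox-Ingersoll-Ross process proposed in \cite{HJMST}; there the zeros of the volatility add singular points to the degree count. For multivariate models with non-commuting drift matrices the stationary equations are partial differential equations, and a different approach seems to be needed.

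\appendix
\section{Observability for almost all holding rates}\label{APP}
We complete the proof of Prop.~\ref{GEN}(b). Consider pairs $(G,h)$ of one of two types.
\begin{itemize}
\item[(I)] $G$ is an irreducible generator, and $h$ is not constant.
\item[(II)] $G$ is the rate matrix of a chain that is eventually killed from every state, and $h=\one$.
\end{itemize}
Condition (O2) concerns a pair of type (I). Condition (O1) concerns the diagonal blocks of $K^\circ$. These are of type (II), since there are at least two labels and $w$ is constant on each block. After scaling by $s$, each condition requires that $\one$ and the vectors $(\diag\{s\}G)^kh$ span the whole space. This is the non-vanishing of one of finitely many polynomials in $s$, so it suffices to find a single good $s$ for each pair. By the Hautus test \cite{HAU}, $s$ is good unless some left eigenvector $\ell$ of $\diag\{s\}G$ satisfies $\ell\one=\ell h=0$.

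We use induction on the number of states. The claim is trivial for type (I) with two states and for type (II) with one. Otherwise there is a state, say $1$, with $(Gh)_1\neq0$, such that in type (I) $h$ is not constant on the remaining states. In type (II), take a state with a positive killing rate. In type (I), irreducibility provides a maximizer of $h$ with $Gh<0$ and a minimizer with $Gh>0$, and at least one of the two will do. The chain watched outside state $1$ has rates $G^\star_{ij}=G_{ij}-G_{i1}G_{1j}/G_{11}$ and is of the same type. Let $(s_2,s_3,\ldots)$ be good for it.

Suppose that no value of $s_1$ completes this to a good $s$. Along a sequence $s_1\to\infty$ we then find unit row vectors $\ell\to\ell^\star$ and numbers $\lambda$ such that $\ell\one=\ell h=0$ and
\[
s_1\ell_1G_{1\cdot}+\sum_{i>1}s_i\ell_iG_{i\cdot}=\lambda\ell .
\]
If $\lambda$ is unbounded, dividing by $\lambda$ shows that $\ell^\star$ is a nonzero multiple of the row $G_{1\cdot}$. This contradicts $(Gh)_1\neq0$. If $\lambda$ is bounded, then so is $s_1\ell_1$, and $\ell_1^\star=0$. Pass to a further subsequence along which both converge, and eliminate the limit of $s_1\ell_1$ by means of the first coordinate. This shows that $(\ell_i^\star)_{i>1}$ is a left eigenvector of $\diag\{s_2,s_3,\ldots\}G^\star$ that annihilates $\one$ and $h$, contrary to the choice of $s_2,s_3,\ldots$ \qed

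\end{document}
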